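\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\hR}{\hat{\mathbf R}}
\newcommand{\W}{\mathbf W}
\newcommand{\lsp}{\lambda_{\mathrm{spk}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact Asymptotic Performance of Statistical Tests for Single Source Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the detection of one source by $K$ sensors from $N$ snapshots, when the channel and the noise variance are unknown, $K$ and $N$ are proportional, and the signal-to-noise ratio (SNR) lies above the phase transition. The miss probability of the Generalized Likelihood Ratio Test (GLRT), previously known through its error exponent, is computed up to a factor $1+o(1)$. So is the smallest worst-case miss probability that any test can achieve. Both results cover every sequence of levels bounded away from one. They show that the GLRT has the optimal error exponent curve but is not optimal: at a fixed level it loses an explicit constant times $K^{1/6}$, and at an exponentially small level it loses an explicit constant. We also characterize the losses that can be achieved without knowing the SNR. At a fixed level, a single test loses only $\exp(O(\sqrt{\log N}))$ at every SNR above the transition, and this order cannot be improved.
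\end{abstract}

\section{Introduction}

An array of $K$ sensors records $N$ independent snapshots $\mathbf y(0),\dots,\mathbf y(N-1)$ and has to decide whether a source is emitting. The snapshots are centered circular complex Gaussian vectors with covariance matrix
\begin{equation}\label{model}
\boldsymbol\Sigma=\begin{cases}\sigma^2\mathbf I_K&\text{under }H_0,\\ \sigma^2\mathbf I_K+\mathbf h\mathbf h^H&\text{under }H_1.\end{cases}
\end{equation}
The receiver knows neither the noise variance $\sigma^2$ nor the channel $\mathbf h$. The \emph{Generalized Likelihood Ratio Test} (GLRT) then rejects $H_0$ for large values of $T_N$, the largest sample covariance eigenvalue divided by the average eigenvalue.

Bianchi, Debbah, Maida and Najim \cite{BDMN} analyzed this test when $K/N\to c$. For an SNR $\rho=\|\mathbf h\|^2/\sigma^2$ larger than $\sqrt c$, their main theorem gives the error exponent of the miss probability, at fixed and at exponentially small levels. They deduced that the GLRT outperforms the condition number test. An error exponent leaves a factor $e^{o(N)}$ undetermined, and their analysis does not say how far the GLRT is from the best test.

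More is known in other regimes. Below the transition, Onatski, Moreira and Hallin \cite{OMH} found the power envelope for real data (see also \cite{JO}). Above it, they proved that the invariant likelihood ratio is exponentially small under $H_0$. The fluctuation results of Baik, Ben Arous and P\'ech\'e \cite{BBP}, and Baik's Painlev\'e formulas for the critical window \cite{Baik}, describe probabilities of order one. The large deviations were extended to the leading eigenvector in \cite{BG}, again on the logarithmic scale. Under $H_0$, a prefactor is known for the eigenvalue density outside the bulk \cite{For}.

In this paper, we compute the Receiver Operating Characteristic (ROC) curves of the GLRT and of the optimal test above the transition, with a relative error tending to zero. At a fixed level, the logarithms of the two miss probabilities share their terms of order $N$ and $N^{1/3}$. The next term is $-\frac13\log N$ for the GLRT and $-\frac12\log N$ for the optimal test, and we identify both constant terms. The optimal test depends on $\rho$, so we also determine how much of this gain survives when $\rho$ is unknown.

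The gap comes from the product of the distances between the largest eigenvalue and the others. This product enters the likelihood ratio, and the GLRT ignores it. Several earlier ideas guide its analysis. Baik and Lee \cite{BL} showed that the largest eigenvalue drives supercritical spherical integrals. Log-determinants at the spectral edge are known to be asymptotically Gaussian with a logarithmic variance \cite{LP,JKOP,CL}. The determinant averages that we use are Painlev\'e $\tau$-functions \cite{FW}. We need these averages, with their constants, from the edge up to a macroscopic distance from it, and we obtain them by Johansson's loop equation method \cite{Joh98}.

The paper is arranged in the following way. Section~\ref{sec:tests} presents the two tests. Section~\ref{sec:rmt} gathers the random matrix results. Section~\ref{sec:power} states and proves the main theorem. Section~\ref{sec:adapt} treats an unknown SNR, and Section~\ref{sec:conc} concludes. The two technical lemmas are proved in the Appendices.

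\subsection*{Notations}
Probability and expectation under $H_i$ are $\PP_i$ and $\EE_i$. We write $u\sim u'$ if $u/u'\to1$, $u\lesssim u'$ if $u\le Cu'$, and $u\asymp u'$ if $u\lesssim u'\lesssim u$. The constant $C$ does not depend on $N$ and may change from line to line. The standard normal c.d.f. is $\Phi$. Multiplication by the indicator of $(x,\infty)$ is denoted by $\mathbf 1_x$.

\section{Generalized Likelihood Ratio Test and Optimal Test}\label{sec:tests}

\subsection{The two miss probabilities}

Let $\mathbf Y$ be the $K\times N$ matrix of snapshots, and let $\lambda_1\ge\dots\ge\lambda_K$ be the eigenvalues of $\hR=\mathbf Y\mathbf Y^H/N$. Then $T_N=K\lambda_1/\tr\hR$. At level $\alpha\in(0,1)$, the threshold $x$ of the GLRT and its miss probability are defined by
\[
\PP_0(T_N>x)=\alpha,\qquad \beta_T=\PP_1(T_N\le x).
\]
A general test $\phi(\mathbf Y)\in[0,1]$ has level $\alpha$ if $\EE_0\phi\le\alpha$ for all $\sigma^2$. Put
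\[
\beta_\phi=\sup_{\|\mathbf h\|^2/\sigma^2=\rho}\EE_1(1-\phi),\qquad
\beta_\star=\inf\{\beta_\phi:\ \phi\text{ has level }\alpha\}.
\]
The tests in this infimum may depend on $\rho$.

\subsection{Derivation of the optimal test}

The problem is invariant under $\mathbf Y\mapsto t\,\mathbf U\mathbf Y\mathbf U'$, with $t>0$ and $\mathbf U,\mathbf U'$ unitary. The normalized eigenvalues $\mu_j=\lambda_j/\tr\hR$ form a maximal invariant. By the Hunt--Stein theorem \cite[Section 8.5]{LR}, any test of level $\alpha$ can be replaced by an invariant test of level $\alpha$ without increasing $\beta_\phi$ at any SNR. We therefore take $\sigma^2=1$ from now on. If $L$ is the likelihood ratio of $(\mu_j)$, the Neyman--Pearson lemma gives
\begin{equation}\label{dual}
\beta_\star=\sup_{\Lambda>0}\big\{\EE_0\min(L,\Lambda)-\Lambda\alpha\big\}.
\end{equation}
The next proposition is a variant of the representation of $L$ in \cite{OMH}.

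\begin{prop}\label{prop:L}
Let $\theta=\rho/(1+\rho)$ and $n=NK-K+1$. Then $L=\Pi\bar L$, where
\begin{align*}
\bar L&=\frac{(K-1)!\,\Gamma(n)}{(1+\rho)^N\Gamma(NK)}\Big(\frac K\theta\Big)^{K-1}\Big(1-\frac{\theta T_N}K\Big)^{-n}\prod_{j\ge2}\frac1{K(\mu_1-\mu_j)},\\
\Pi&=\PP\Big(\sum_{j\ge2}\frac{E_j}{\lambda_1-\lambda_j}\le\frac{\theta\,\mathcal G}{\tr\hR-\theta\lambda_1}\ \Big|\ \hR\Big).
\end{align*}
Here the $E_j$ are standard exponential variables and $\mathcal G$ is Gamma$(n)$, independent of each other and of the data.
\end{prop}

\begin{proof}
Under $H_0$, $N\tr\hR$ is Gamma$(NK)$ and independent of $(\mu_j)$. Averaging the Gaussian likelihood ratio over this variable and over the direction of $\mathbf h$ gives
\[
L=\frac{(K-1)!}{(1+\rho)^N}\int_{u_j\ge0,\ \sum u_j\le1}\Big(1-\theta\mu_1+\theta\sum_{j\ge2}(\mu_1-\mu_j)u_j\Big)^{-NK}du_2\cdots du_K .
\]
Without the constraint $\sum u_j\le1$, this expression equals $\bar L$. After normalization, the integrand is the density of the vector $u_j=(1-\theta\mu_1)E_j/(\theta(\mu_1-\mu_j)\mathcal G)$. The constraint thus has probability $\Pi$.
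\end{proof}

\subsection{Asymptotic framework}

Exact asymptotics must be expressed with the actual parameters rather than with their limits. From now on, $c=K/N$ and $\rho=\|\mathbf h\|^2/\sigma^2$. Their dependence on $N$ is left implicit, as is that of $\alpha$ and $x$.

\begin{assumption}\label{ass}
As $N\to\infty$, $c\to c_\infty\in(0,\infty)$ and $\rho\to\rho_\infty\in(\sqrt{c_\infty},\infty)$.
\end{assumption}

\section{Large Random Matrices - Largest Eigenvalue - Behaviour of the Determinant}\label{sec:rmt}

\subsection{Rate functions}

Let $\lambda^+=(1+\sqrt c)^2$ and $\lsp=(1+\rho)(1+c/\rho)$. For $z\ge\lambda^+$, define $w=w(z)\in(0,1]$ by $z=1+c+\sqrt c\,(w+1/w)$, and set
\begin{gather*}
s(z)=\sqrt c\,\Big(\frac1w-w\Big),\qquad g(z)=\frac{\sqrt c\,w}{1+\sqrt c\,w},\qquad
\chi(z)=\exp\Big(\frac{(\theta z-c)^2}{2c}-\frac1{2w^2}\Big),\\
\kappa_0(z)=\frac{s(z)}z,\qquad \kappa_1(z)=\theta-\frac{\sqrt c}{w+\sqrt c},\qquad \kappa(z)=\kappa_0(z)+\kappa_1(z)=\theta-g(z).
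\end{gather*}
One has $w'=-w/s$, $zg=c+\sqrt c\,w$ and $\kappa_0=1-(1-c)/z-2g$. Under Assumption~\ref{ass}, $\kappa$ is bounded away from zero. The function $\kappa_1$ is decreasing and vanishes at $\lsp$.

The function $f=zg+\log(1-g)-c\log(g/c)-c$ satisfies $f'=g$ and $f(z)-c\log z\to0$ at infinity. It is $c$ times the logarithmic potential of the Mar\v cenko--Pastur law. The rate functions of \cite{BDMN} are
\begin{align*}
I_0(z)&=\int_{\lambda^+}^z\kappa_0=z-(1-c)\log z-1-c+c\log c-2f(z),\\
I_\rho(z)&=\int_z^{\lsp}\kappa_1=(1-\theta)z-(1-c)\log z-1+\log(1+\rho)+c\log\theta-f(z).
\end{align*}
These formulas define $I_0+2f$ and $I_\rho+f$ as smooth functions on $(0,\infty)$.

\subsection{Behaviour at the edge}

Let $\varepsilon=(1+\sqrt c)^{4/3}c^{-1/6}N^{-2/3}$. Denote by $K_\Ai(u,u')=\int_0^\infty\Ai(u+t)\Ai(u'+t)dt$ the Airy kernel, and by $F(\xi)=\det(I-\mathbf 1_\xi K_\Ai\mathbf 1_\xi)$ the Tracy--Widom c.d.f. The positive function $q$ that solves $q''=\xi q+2q^3$ with $q\sim\Ai$ at $+\infty$ is given by \cite{TW}
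\begin{equation}\label{q}
q(\xi)=\big[(I-K_\Ai\mathbf 1_\xi)^{-1}\Ai\big](\xi).
\end{equation}
Under $H_0$, the nonzero eigenvalues of $\hR$ are determinantal with the Laguerre kernel $\mathcal K$. We use the following facts \cite{Joh01,ElK,Bor}; the present centering is that of \cite{Bor}. For $u,u'$ bounded below,
\begin{gather}
\varepsilon\mathcal K(\lambda^++\varepsilon u,\lambda^++\varepsilon u')=K_\Ai(u,u')+o(1)\,e^{-(u+u')/2},\label{kernel}\\
\PP_0(\lambda_1\le\lambda^++\varepsilon u)=F(u)+O(N^{-2/3}),\label{rate}
\end{gather}
uniformly. Estimate \eqref{kernel} is unchanged if one row and one column of $\mathbf Y$ are deleted, since the edge then moves by $O(1/N)$.

We need one more universal function. With $R_\xi=(I-K_\Ai\mathbf 1_\xi)^{-1}K_\Ai$, put
\[
n_\xi(r)=R_\xi(\xi-r,\xi-r)-R_\xi(\xi,\xi-r)^2/R_\xi(\xi,\xi).
\]
This is the density of Airy points at distance $r$ below the largest one, given that the latter is at $\xi$ (compare \cite{PS}). Define
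\begin{equation}\label{m}
m(\xi)=\lim_{u\to\infty}\Big\{\int_0^\infty\Big(\log\frac r{r+u}+\frac u{r+u}\Big)n_\xi(r)\,dr+\frac{u^{3/2}}3-\frac{\xi\sqrt u}2-\log u+1\Big\}.
\end{equation}
The existence of this limit is part of Lemma~\ref{lem:det}.

\subsection{Behaviour of the determinant}

Let $\W=\mathbf Y'\mathbf Y'^H/N$, where $\mathbf Y'$ is $(K-1)\times(N-1)$ with i.i.d. standard complex Gaussian entries. Denote its eigenvalues by $t_j$. Let
\[
Z_\gamma(x)=\EE\big[\det(x-\W)^\gamma;\ \max t_j<x\big].
\]
Let $\QQ_{\gamma,x}$ be the law of $\W$ reweighted by this integrand, and let $\av{\cdot}_{\gamma,x}$ be its expectation. By the joint eigenvalue density and Stirling's formula, the density of $\lambda_1$ under $H_0$ is
\begin{equation}\label{p}
p(x)=\frac{N^{N+K-1}}{\Gamma(N)\Gamma(K)}x^{N-K}e^{-Nx}Z_2(x)\sim\frac{\sqrt c}{2\pi}e^{-N(I_0+2f)(x)}Z_2(x).
\end{equation}
Given $\lambda_1=x$, the other eigenvalues are distributed as the $t_j$ under $\QQ_{2,x}$.

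A sequence $x=\lambda^++\varepsilon\xi$ is called \emph{admissible} if $\xi$ is bounded below and $x$ is bounded above. In proofs we pass to subsequences, so that $x$ converges and $\xi$ converges or tends to $+\infty$. Put
\[
x_*=\max(x,\lambda^++N^{-2/3}),\qquad\omega=w(x_*),\qquad v=-\log(1-\omega^2).
\]
Unless stated otherwise, $s,g,\chi,\kappa_0,\kappa_1,\kappa$ without an argument are evaluated at $x_*$. Note that
\begin{equation}\label{scales}
N^{-1/3}\le(x_*-\lambda^+)^{1/2}\asymp s\asymp\kappa_0\asymp e^{-v}.
\end{equation}
Finally, with independent standard exponential variables $E_j$, let
\begin{gather*}
D(z)=\sum_j\log(z-t_j),\qquad G(z)=\sum_j\frac1{z-t_j},\qquad G^E(z)=\sum_j\frac{E_j}{z-t_j},\\
d=\av{D(x)}_{2,x},\qquad M(r)=\av{e^{r(D(x)-d)}}_{2,x}=e^{-rd}\,\frac{Z_{2+r}(x)}{Z_2(x)} .
\end{gather*}

\begin{lemma}\label{lem:det}
Let $x$ be admissible. The following hold uniformly in $\gamma\in[1,3]$ and $r\in[-1,1]$.
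\begin{enumerate}
\item If $\xi\to\infty$, then
\[
Z_\gamma(x)\sim\big(e^{Nf(x)}\omega/\sqrt c\big)^\gamma e^{\gamma^2v/2},\qquad d=Nf(x)+\log(\omega/\sqrt c)+2v+o(1).
\]
In particular, $M(r)\sim e^{r^2v/2}$.
\item If $\xi$ is bounded and $\bar f=f(\lambda^+)+g(\lambda^+)(x-\lambda^+)$, then
\begin{gather*}
Z_1(x)\sim\sqrt{\frac{2\pi}c}\Big(\frac K{\lambda^+}\Big)^{1/6}q(\xi)F(\xi)e^{N\bar f},\qquad
Z_2(x)\sim\frac{2\pi F'(\xi)}{\sqrt c\,\varepsilon}e^{2N\bar f},\\
d=N\bar f-\log\varepsilon+m(\xi)+o(1).
\end{gather*}
\item In both cases, $\log M(r)=r^2v/2+O(|r|)$ and $\av{G(x)}_{\gamma,x}=Ng+O(N^{2/3})$.
\item Under $\QQ_{2,x}$, the variances of $G(x)$ and $G^E(x)$ are $O(N^{4/3})$. Under $\QQ_{1,x}$, $G^E(x)/N-g\to0$ in probability.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:det} is proved in Appendix~\ref{app:det}. A statement that holds for every admissible sequence holds uniformly for $x\in[\lambda^+-C\varepsilon,C]$, and we use this freely.

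\section{Asymptotic Analysis of the Power of the Tests}\label{sec:power}

\subsection{Exact asymptotics of the ROC curves}

\begin{theo}\label{th:main}
Suppose that Assumption~\ref{ass} holds. Let $\alpha$ be any sequence of levels with $\limsup\alpha<1$, and let $x$ be the threshold of the GLRT.
\begin{enumerate}
\item Assume that $\liminf\alpha>0$ and let $\xi_\alpha=F^{-1}(1-\alpha)$. Then, with $\kappa$ and $\chi$ evaluated at $\lambda^+$,
\begin{align}
\beta_T&\sim\frac{\theta\chi}{\kappa\sqrt K}\Big(\frac K{\lambda^+}\Big)^{1/6}(1-\alpha)\,q(\xi_\alpha)\,\exp\big(-NI_\rho(\lambda^+)+\kappa N\varepsilon\,\xi_\alpha\big),\label{T1}\\
\frac{\beta_T}{\beta_\star}&\sim\frac{(1-\alpha)\,q(\xi_\alpha)\,e^{m(\xi_\alpha)}}{\sqrt{2\pi e}\;F'(\xi_\alpha)}\Big(\frac K{\lambda^+}\Big)^{1/6}.\label{R1}
\end{align}
\item Assume that $\alpha\to0$ and $\limsup(x-\lsp)<0$. Then, with $\omega=w(x)$ and all functions evaluated at $x$,
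\begin{gather}
\alpha\sim\frac{\sqrt c\,x\,e^{-s^2/(2c)}}{2\pi Ns^3}\,e^{-NI_0(x)},\qquad
\beta_T\sim\frac{\theta\omega\chi}{\kappa_1\sqrt{2\pi K(1-\omega^2)}}\,e^{-NI_\rho(x)},\label{T2}\\
\frac{\beta_T}{\beta_\star}\sim\Big(\frac{e^{-\omega^2}}{1-\omega^2}\Big)^{\kappa_1/(2\kappa)}.\label{R2}
\end{gather}
\item Assume that $\liminf(x-\lsp)\ge0$. Then
\[
\beta_T\sim\beta_\star\sim\Phi\Big(\mathrm{sgn}(x-\lsp)\sqrt{2NI_\rho(x)}\Big).
\]
\end{enumerate}
\end{theo}

Up to subsequences, the three cases are exhaustive. The proof is in Section~\ref{sec:proof}.

\begin{remark}
Taking $N^{-1}\log$ in \eqref{T1} and \eqref{T2} recovers the error exponent and the error exponent curve of \cite[Theorem 2]{BDMN}. Since $\beta_T/\beta_\star=O(N^{1/6})$ in every case, no test has a better exponent or a better curve. The second term in the exponential of \eqref{T1} is of order $N^{1/3}$ when $\xi_\alpha\neq0$.
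\end{remark}

\begin{remark}\label{rem:v}
If $\log(1/\alpha)=o(N)$, then $\log(e/\alpha)\asymp N(x_*-\lambda^+)^{3/2}$, so that
\[
v=\frac13\log\frac N{\log(e/\alpha)}+O(1),\qquad \frac{\beta_T}{\beta_\star}\asymp e^{v/2}\asymp\Big(\frac N{\log(e/\alpha)}\Big)^{1/6}.
\]
The loss of the GLRT is thus unbounded at every subexponential level.
\end{remark}

\subsection{Local behaviour of $T_N$ and of the likelihood ratio}

For an admissible $x$, introduce the invariant statistics
\[
X=N(T_N-x),\qquad V=\sum_{j\ge2}\log\big(K(\mu_1-\mu_j)\big)-gX-d-(1-\omega^2),
\]
and the number $a=N^{-1}p(x)e^{-s^2/(2c)}$. None of them depends on $\rho$.

\begin{lemma}\label{lem:loc}
Suppose that Assumption~\ref{ass} holds. Let $x$ be admissible, and let $I$ be a fixed bounded interval of positive length.
\begin{enumerate}
\item For $r\in[-1,1]$ and all real $k$,
\begin{align}
\EE_0[e^{rV};X\in I]&\sim aM(r)e^{-r^2\omega^2/2}\int_Ie^{-\kappa_0y}dy,\label{loc}\\
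\EE_0[e^{rV};k\le X\le k+1]&\le CaM(r)\exp\big(-\kappa_0k+C|k|N^{-1/3}\big).\label{dom}
\end{align}
\item $\EE_0[e^{-V}(1-\Pi);X\in I]=o(aM(-1))$.
\item If $x-\lambda^+\to0$, then $\EE_0[1-\Pi;X\ge-v^2]=o(a)$.
\item If $x-\lambda^+\to0$, there are random variables $V^\circ$ with the following properties. First, $\EE V^\circ\to0$, $\Var V^\circ=O(v)$, and $V^\circ/\sqrt v$ converges in law to a standard normal variable. Second, for any uniformly Lipschitz functions $\psi_N:\mathbb R^2\to[0,1]$ and any intervals $I_N\subset[-v^2,v^2]$,
\[
\EE_0[\psi_N(X,V);X\in I_N]=a\int_{I_N}\EE\,\psi_N(y,V^\circ)\,dy+o(a).
\]
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:loc} is proved in Appendix~\ref{app:loc}.

As a function of $X$, $-n\log(1-\theta T_N/K)$ is convex, and its slope is $\theta+O(1/N)$ for $X\le N$. Proposition~\ref{prop:L} therefore gives, for a deterministic $B$,
\begin{equation}\label{LR}
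\log\bar L=\log B+\kappa X-V+O(|X|/N)\qquad(X\le N),
\end{equation}
and the corresponding lower bound holds for all $X$. Since $\Gamma(NK)/\Gamma(n)\sim(NK)^{K-1}e^{-c/2}$,
\begin{equation}\label{B}
B\sim\frac{(K-1)!}{(1+\rho)^N(N\theta)^{K-1}}\exp\Big(N\theta x+\frac{(\theta x-c)^2}{2c}-d-1+\omega^2\Big).
\end{equation}
By \eqref{LR} and Lemma~\ref{lem:loc}-(1),(2),
\begin{equation}\label{cell}
\PP_1(X\in I)\sim A\int_Ie^{\kappa_1y}dy,\qquad\text{where}\quad A=BaM(-1)e^{-\omega^2/2}.
\end{equation}
Inserting \eqref{p} and \eqref{B}, and using $s^2/c=\omega^{-2}-2+\omega^2$, we find
\begin{equation}\label{A}
A\sim\frac{\theta\chi}{\sqrt{2\pi N}}\,e^{-N(I_\rho+f)(x)}Z_1(x).
\end{equation}
If $\kappa_1$ is bounded below by a positive constant, then \eqref{dom} with $r=\mp1$ and Lemma~\ref{lem:det}-(3) also give, for $R>0$,
\begin{equation}\label{tails}
\EE_0[\bar L/B;\,X<-R]+\EE_0[B/\bar L;\,X>R]\le Ca\,e^{v/2-R/C}.
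\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Take for $x$ the threshold of the GLRT, so that $\alpha=\PP_0(X>0)$. Let $S=\tr\hR-K$. Under $H_0$, $S$ is centered, asymptotically $\mathcal N(0,c)$, and independent of all invariant statistics, and $\EE_0e^{|S|}$ is bounded. Since $\lambda_1=T_N(1+S/K)$, \eqref{rate} shows that $\xi$ is bounded in case 1 and tends to $+\infty$ in case 2.

\emph{Step 1: the GLRT in cases 1 and 2.} Here $\kappa_1$ is bounded away from zero. By \eqref{cell}, with the domination provided by \eqref{dom} and \eqref{LR},
\begin{equation}\label{betaT}
\beta_T\sim A/\kappa_1 .
\end{equation}
In case 2, \eqref{A} and Lemma~\ref{lem:det}-(1) turn this into the second formula of \eqref{T2}. By \eqref{p} and the same lemma, the first formula is equivalent to $\alpha\sim a/\kappa_0$. If $\kappa_0$ has a positive limit, this follows from \eqref{loc} and \eqref{dom}. If $\kappa_0\to0$, we still have $N^{-1/3}=o(\kappa_0)$. For fixed $R$ and $0\le k\le R/\kappa_0$, apply \eqref{loc} at the point $x+k/N$ and use \eqref{slope} of Appendix~\ref{app:loc}. This gives $\PP_0(k<X\le k+1)\sim ae^{-\kappa_0k}$ uniformly. By \eqref{dom}, larger $k$ contribute $O(ae^{-R/2}/\kappa_0)$. Hence $\alpha\sim a/\kappa_0$ again.

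In case 1 we must locate $x$ to within $o(1/N)$. Here $a\asymp N^{-1/3}$, and
\[
\PP_0(\lambda_1>x)=\PP_0\Big(X>-\frac{xS}{c(1+S/K)}\Big).
\]
Given $S$, the right-hand side equals $\alpha+a(xS/c+o(1))$ for bounded $S$, by \eqref{loc}. It equals $\alpha+O(a(1+|S|))$ for $|S|\le N^{1/3}$, by \eqref{dom}. Larger values of $|S|$ have probability $o(a)$. As $\EE_0S=0$, we get $\PP_0(\lambda_1>x)=\alpha+o(N^{-1/3})$. Then \eqref{rate} yields $x=\lambda^++\varepsilon\xi_\alpha+o(1/N)$. Formula \eqref{T1} follows from \eqref{betaT}, \eqref{A}, Lemma~\ref{lem:det}-(2), and a first-order expansion of $I_\rho+f$ at $\lambda^+$.

\emph{Step 2: the optimal test in cases 1 and 2.} We claim that
\begin{equation}\label{betastar}
\beta_\star\sim\frac{Ba}{\kappa_1}\exp\Big(\frac{\kappa_0(v-\omega^2)}{2\kappa}\Big).
\end{equation}
Dividing \eqref{betaT} by \eqref{betastar}, and evaluating $M(-1)=e^dZ_1/Z_2$ by Lemma~\ref{lem:det}, then gives \eqref{R1} and \eqref{R2}. By \eqref{dual}, $\beta_\star=Ba\sup_tJ(t)$, where
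\[
J(t)=\frac{e^t}a\,\EE_0\Big[\min\Big(\frac L{Be^t},1\Big)-\mathbf 1_{\{X>0\}}\Big].
\]
This is a concave function of $e^t$. It is therefore enough to find its pointwise limit and to check that the limit has a strict interior maximum.

Suppose first that $x-\lambda^+$ has a positive limit. Then $v$ is bounded and $M(r)\sim e^{r^2v/2}$. By \eqref{loc}, on every strip $I\times\mathbb R$, the law of $(X,V)$ divided by $a$ has the same weak limit as $e^{-\kappa_0y}dy\otimes\mathcal N(0,v-\omega^2)$. On such a strip, Lemma~\ref{lem:loc}-(2) allows us to replace $L$ by $\bar L$. The region $X<-R$ is controlled by \eqref{tails}, and the region $X>R$ by \eqref{dom} with $r=0$. For any $y_0$,
\[
\int_{\mathbb R}\big[\min(e^{\kappa(y-y_0)},1)-\mathbf 1_{\{y>0\}}\big]e^{-\kappa_0y}dy=\frac{\kappa\,e^{-\kappa_0y_0}}{\kappa_0\kappa_1}-\frac1{\kappa_0}.
\]
Taking $y_0=(V+t)/\kappa$ and averaging over the Gaussian law, we obtain
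\[
J(t)=\frac{e^t}{\kappa_0}\Big\{\frac\kappa{\kappa_1}\exp\Big(-\frac{\kappa_0t}\kappa+\frac{\kappa_0^2(v-\omega^2)}{2\kappa^2}\Big)-1\Big\}+o(1).
\]
The maximum is attained at $t=\kappa_0(v-\omega^2)/(2\kappa)$ and equals $e^t/\kappa_1$. This is \eqref{betastar}.

Suppose now that $x-\lambda^+\to0$, so that $v\to\infty$ and $\kappa_0v\to0$. By \eqref{tails} and Lemma~\ref{lem:loc}-(3), we may replace $L$ by $\bar L$ and restrict to $|X|\le v^2$, at a cost $o(1)$ in $J(t)$. Then \eqref{LR} and Lemma~\ref{lem:loc}-(4) give
\[
J(t)=e^t\,\EE\int_{-v^2}^{v^2}\big[\min(e^{\kappa y-V^\circ-t},1)-\mathbf 1_{\{y>0\}}\big]dy+o(1).
\]
If $|V^\circ+t|\le\kappa v^2/2$, the integral equals $(1-V^\circ-t)/\kappa+o(1)$. On the complementary event, both the integral and this expression contribute $O(1/v)$, because $\Var V^\circ=O(v)$. Thus $J(t)=e^t(1-t)/\kappa+o(1)$. The maximum is $1/\kappa$, attained at $t=0$, and \eqref{betastar} follows.

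\emph{Step 3: case 3.} Both miss probabilities increase with $x$. If $x-\lsp$ stays above a positive constant, comparison with the threshold $\lsp+N^{-1/4}$ will show that both tend to one. We may thus assume that $x-\lsp\to0$.

Fix a small $\eta>0$. By case 2, the event $T_N\le x-\eta$ is exponentially negligible relative to $\beta_T$. Cut the remaining range into cells $(u-1/N,u]$ and apply \eqref{cell} at each point $u$. At $\lsp$ we have $\omega=\sqrt c/\rho$, $\chi=1$ and $I_\rho''=\theta^2\omega^2/(c(1-\omega^2))$. By \eqref{A}, the $\PP_1$-probability of a cell is therefore
\[
(1+O(\eta)+o(1))\,\frac1N\sqrt{\frac{NI_\rho''(\lsp)}{2\pi}}\;e^{-NI_\rho(u)}.
\]
Sum over the cells, change the variable to $\mathrm{sgn}(u-\lsp)\sqrt{2NI_\rho(u)}$, and let $\eta\to0$. This gives the formula for $\beta_T$.

For $\beta_\star$, take $\Lambda=Be^t$ in \eqref{dual}, so that $\beta_\star\ge\PP_1(L\le\Lambda)-\Lambda\alpha$. For fixed $t$ we have $\Lambda\alpha=O(A)=o(\beta_T)$, by \eqref{cell} and $\kappa_1\to0$. Let $B_u,V_u$ denote $B,V$ at the point $u$. By \eqref{B}, $\log(B_u/B)=-N\int_u^x\kappa+O(1)\le C$. Hence $L\le CBe^{-V_u}$ on the cell at $u$. Under $\PP_1$ conditioned on this cell, $V_u$ is tight uniformly in $u$. Indeed, the weak convergence of Step 2 holds together with the convergence of the integral of $e^{-V_u}$. It follows that $\limsup_N\PP_1(L>\Lambda,\,T_N\le x)/\beta_T\to0$ as $t\to\infty$. Thus $\beta_\star\ge(1-o(1))\beta_T$, and the proof is complete. \hfill$\square$

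\section{Comparison with Tests That Do Not Know the SNR}\label{sec:adapt}

By \eqref{LR}, the optimal test essentially compares $\kappa X-V$ with a threshold. It depends on the SNR through $\kappa$, whereas the GLRT does not. We now describe what a single test can achieve at several SNRs simultaneously.

In this section $\rho>\sqrt{c_\infty}$ ranges over fixed numbers, and
\[
k(\rho)=\frac\rho{1+\rho}-\frac{\sqrt{c_\infty}}{1+\sqrt{c_\infty}}\in(0,1).
\]
The sequence $v$ is that of Remark~\ref{rem:v}. At a fixed level, $v\sim\frac13\log N$.

\begin{theo}\label{th:adapt}
Assume that $c\to c_\infty\in(0,\infty)$, $\limsup\alpha<1$ and $\log(1/\alpha)=o(N)$. Let $\mathcal R\subset(\sqrt{c_\infty},\infty)$ be nonempty and let $\ell:\mathcal R\to[0,\infty)$. There is a sequence of tests $\phi$ of level $\alpha$ such that
\begin{equation}\label{profile}
\beta_\phi/\beta_\star\le\exp\big((\ell(\rho)+o(1))\sqrt v\big)\qquad\text{for every }\rho\in\mathcal R
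\end{equation}
if and only if, for a standard normal variable $\mathcal Z$,
\begin{equation}\label{crit}
\EE\inf_{\rho\in\mathcal R}\frac{\mathcal Z+\ell(\rho)}{k(\rho)}\ge0 .
\end{equation}
\end{theo}

\begin{proof}
Let $x$ be the threshold of the GLRT, so that $x-\lambda^+\to0$. For each $\rho$ we have $\kappa\to k(\rho)$ and, by \eqref{betastar}, $\beta_\star\sim Ba/\kappa$. Both hold uniformly on compact sets of SNRs, because Assumption~\ref{ass} allows $\rho$ to vary with $N$. For a function $b$, define the acceptance region
\[
\mathcal A(b)=\{X<-v^2\}\cup\big\{|X|\le v^2,\ X\le\sqrt v\,b(V/\sqrt v)\big\}.
\]
Let $b_N$ be uniformly Lipschitz, with $b_N(0)$ bounded. Bound the indicator of the last inequality above and below by Lipschitz functions with a transition of width one in $X$. Lemma~\ref{lem:loc}-(4) then gives
\begin{equation}\label{level}
\PP_0(\mathcal A(b_N))=1-\alpha+a\sqrt v\,\big(\EE\,b_N(\mathcal Z)+o(1)\big).
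\end{equation}
We apply this to
\[
b_N(z)=\inf_{\rho\in\mathcal R'}\frac{z+\ell(\rho)+\eta}{\kappa},
\]
where $\eta>0$ and $\mathcal R'\subset\mathcal R$ is nonempty and relatively compact in $(\sqrt{c_\infty},\infty)$.

Assume \eqref{crit}. Then $\liminf\EE\,b_N(\mathcal Z)\ge\eta$. By \eqref{level}, the test that accepts on $\mathcal A(b_N)$ has level $\alpha$ for large $N$. By \eqref{LR} and \eqref{tails}, its miss probability is at most $CBav^2e^{(\ell(\rho)+\eta)\sqrt v}$, uniformly in $\rho\in\mathcal R'$. Letting $\eta\downarrow0$ and $\mathcal R'\uparrow\mathcal R$ slowly enough with $N$ gives \eqref{profile}.

Conversely, assume \eqref{profile}. We may take $\phi$ invariant. Let $\mathcal R'$ be finite. For each $\rho\in\mathcal R'$, the event $\{X>v^2,\ V>\kappa X/2\}$ has $\PP_0$-probability $o(a)$, by \eqref{dom} with $r=1$. By the lower bound in \eqref{LR}, the rest of the complement of $\mathcal A(b_N)$ is covered by the events
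\[
\mathcal E_\rho=\big\{X\ge-v^2,\ \bar L\ge\tfrac12Be^{(\ell(\rho)+\eta)\sqrt v}\big\},\qquad\rho\in\mathcal R'.
\]
Since $\beta_\phi=\EE_0[(1-\phi)\Pi\bar L]$, Lemma~\ref{lem:loc}-(3) yields
\[
\EE_0[1-\phi;\mathcal E_\rho]\le2\beta_\phi B^{-1}e^{-(\ell(\rho)+\eta)\sqrt v}+\EE_0[1-\Pi;X\ge-v^2]=o(a).
\]
Thus $1-\alpha\le\PP_0(\mathcal A(b_N))+o(a)$, and \eqref{level} forces $\lim\EE\,b_N(\mathcal Z)\ge0$. Letting $\eta\to0$ proves \eqref{crit} for $\mathcal R'$. The infimum of a family of continuous functions on $\mathbb R$ is that of a countable subfamily, so monotone convergence extends \eqref{crit} to $\mathcal R$.
\end{proof}

\begin{remark}
The profile $\ell=k+1/(4k)$ satisfies $(z+\ell)/k\ge1-z^2$. It is therefore achievable on all of $(\sqrt{c_\infty},\infty)$. At a fixed level, one test that uses no information on the SNR thus divides the miss probability of the GLRT by $N^{1/6-o(1)}$ at every SNR above the transition.
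\end{remark}

\begin{remark}
On $\{\rho_1,\rho_2\}$ or on $[\rho_1,\rho_2]$, with $\rho_1<\rho_2$, the smallest achievable constant profile is the unique root $\ell$ of
\[
k(\rho_1)\,\EE\max(\mathcal Z+\ell,0)=k(\rho_2)\,\EE\max(-\mathcal Z-\ell,0).
\]
This root is positive. Hence no test comes within a factor $e^{o(\sqrt v)}$ of the optimum at two different SNRs.
\end{remark}

\section{Conclusion}\label{sec:conc}

Above the phase transition, we have determined the ROC curves of the GLRT and of the optimal test up to a factor $1+o(1)$. The GLRT is optimal in terms of error exponents, but it loses a factor of order $N^{1/6}$ at a fixed level. A correction based on the log-determinant at the largest eigenvalue reduces this loss to $e^{O(\sqrt{\log N})}$ without knowledge of the SNR, and this order is the best possible. The proofs use the determinantal structure of complex data. Real data, several sources and SNRs tending to $\sqrt c$ are not covered.

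\appendices

\section{Proof of Lemma~\ref{lem:det}: Asymptotics of the Determinant}\label{app:det}

\subsection{Useful facts about the measures $\QQ_{\gamma,x}$}

Under $\QQ_{\gamma,x}$, the nonzero $t_j$ have density proportional to
\begin{equation}\label{dens}
\prod_{i<j}(t_i-t_j)^2\prod_jt_j^{|N-K|}e^{-Nt_j}(x-t_j)^\gamma,\qquad 0<t_j<x .
\end{equation}
This expression is jointly log-concave on the convex set $\{x>t_1>t_2>\dots>0\}$. By Pr\'ekopa's theorem \cite{Pre}, its integral in $t$ is log-concave in $x$. When $K>N$, the zero eigenvalues contribute a factor $x^{\gamma(K-N)}$ to $Z_\gamma$. Hence both $Z_\gamma(x)$ and $x^{N-K}Z_\gamma(x)$ are log-concave for $\gamma\ge1$. Moreover,
\begin{equation}\label{derZ}
\partial_x\log Z_\gamma=\gamma\av{G(x)}_{\gamma,x},\qquad\partial_\gamma\log Z_\gamma=\av{D(x)}_{\gamma,x}.
\end{equation}

The process \eqref{dens} is determinantal, and its kernel $\mathcal P$ is an orthogonal projection. The covariance of $\sum u_1(t_j)$ and $\sum u_2(t_j)$ is therefore
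\[
\tfrac12\iint(u_1(t)-u_1(t'))(u_2(t)-u_2(t'))\,\mathcal P(t,t')^2\,dt\,dt'.
\]
In particular, increasing linear statistics are nonnegatively correlated. With $\mathcal B=(I-\mathcal P)u\mathcal P$, the variance of $\sum u(t_j)$ is $\tr\mathcal B^*\mathcal B$, and its third cumulant is $\mathrm{cum}_3=\tr(\mathcal B^*u\mathcal B)-\tr(\mathcal Bu\mathcal B^*)$. For $u\ge0$, this gives
\begin{equation}\label{cum}
\Var\sum u(t_j)\le\Big\langle\sum u(t_j)^2\Big\rangle,\qquad \mathrm{cum}_3\sum u(t_j)\le(\sup u)\,\Var\sum u(t_j).
\end{equation}

\subsection{The case $\gamma=1$}

The mean characteristic polynomial of $\W$ is the Laguerre polynomial
\[
P(x)=\EE\det(x-\W)=\frac{(K-1)!}{N^{K-1}}\,\frac1{2\pi i}\oint e^{Nxt}(1-t)^{N-1}t^{-K}dt .
\]
Let $\xi\to\infty$, and integrate on the circle $t=ge^{i\vartheta}$. The phase $xt+\log(1-t)-c\log t$ differs from its value at $g$ by $-c(1-\omega^2)\vartheta^2/2+O(|\vartheta|^3)$. The derivative of its real part with respect to $\cos\vartheta$ is $g(x-|1-t|^{-2})\ge c(1-\omega^2)$. Since $N(1-\omega^2)^3\to\infty$, Laplace's method applies and gives
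\begin{equation}\label{P1}
P(x)\sim e^{Nf(x)+v/2}\,\omega/\sqrt c .
\end{equation}
For bounded $\xi$, the Plancherel--Rotach formula \cite[Section 5]{Joh01}, \cite[Section 3]{ElK} reads, after Stirling's formula,
\begin{equation}\label{P2}
P(x)=\sqrt{2\pi/c}\,(K/\lambda^+)^{1/6}e^{N\bar f}\,(\Ai(\xi)+o(1)).
\end{equation}

Consider the monic orthogonal polynomials of degree $\min(K,N)-1$ for the weight $t^{|N-K|}e^{-Nt}$, on $(0,\infty)$ and on $(0,x)$. Let $\varphi$ and $\tilde\varphi$ be their respective products with $t^{|N-K|/2}e^{-Nt/2}$. Heine's formula gives
\[
P(x)=x^{(K-N)/2}e^{Nx/2}\varphi(x),\qquad Z_1(x)=Z_0(x)\,x^{(K-N)/2}e^{Nx/2}\tilde\varphi(x).
\]
If $\mathcal K$ is the Laguerre kernel of $\W$, orthogonality gives $\mathcal K\tilde\varphi=\tilde\varphi-\varphi$ and $\mathcal K(I-\mathbf 1_x)\tilde\varphi=0$. Thus
\begin{equation}\label{inteq}
\tilde\varphi=\varphi+\mathcal K\mathbf 1_x\tilde\varphi .
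\end{equation}
Laguerre's equation states that $(\sqrt t\varphi)''=(N^2s(t)^2+2Nt-1)\sqrt t\varphi/(4t^2)$. The coefficient is positive for $t\ge\lambda^+$, so $\varphi$ is positive and decreasing there.

View \eqref{inteq} as an equation in the supremum norm on $[x,\infty)$. If $\xi\to\infty$, then $\|\mathcal K\mathbf 1_x\|\to0$ and $Z_0(x)\to1$ by \eqref{kernel}, so $Z_1(x)\sim P(x)$. If $\xi$ converges, then after rescaling $\mathcal K\mathbf 1_x$ converges in norm to $K_\Ai\mathbf 1_\xi$, and $Z_0(x)\sim F(\xi)$. By \eqref{P2} and monotonicity, the normalized $\varphi$ converges uniformly to $\Ai$. Then \eqref{q} shows that $Z_1$ is given by \eqref{P2} with $qF$ in place of $\Ai$. This proves both formulas for $Z_1$.

\subsection{The loop equation}

Fix $\gamma\in[1,3]$, drop the subscripts of $\av\cdot_{\gamma,x}$, and let $\delta=x_*-\lambda^+$. For $z>x$, put
\[
H(z)=\sum_j\frac{t_j}{(z-t_j)(x-t_j)}=\frac{xG(x)-zG(z)}{z-x},\qquad Q_z(u)=zu^2-N(z-1+c)u+N^2c .
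\]
Integrate by parts in \eqref{dens} along the vector field $t_j/(z-t_j)$. There is no boundary term. For a smooth function $\Psi$ we obtain
\begin{equation}\label{loop}
\big\langle\Psi\,\big(Q_z(G(z))-N-\gamma H(z)\big)\big\rangle=-\Big\langle\sum_j\frac{t_j\,\partial_j\Psi}{z-t_j}\Big\rangle .
\end{equation}
This also holds for $K>N$, the zero eigenvalues being included in $G$. Since $zG(z)=K-1+\sum t_j/(z-t_j)$, \eqref{cum} gives $z\Var G(z)\le\av{H(z)}$. Taking $\Psi=1$, we get
\begin{equation}\label{loop1}
Q_z(\av{G(z)})=N+\gamma\av{H(z)}-z\Var G(z)\ge N+(\gamma-1)\av{H(z)} .
\end{equation}
For $z>x_*$, let $\Delta(z)=Ng(z)-\av{G(z)}$. The left-hand side of \eqref{loop1} then equals $z\Delta^2+Ns(z)\Delta$.

\emph{Step 1: one-sided bounds.} By \eqref{loop1}, $\Delta(z)$ never lies in $[-Ns(z)/z,0]$. It is continuous and tends to zero at infinity, so $\Delta>0$ on $(x_*,\infty)$. We claim that
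\[
e_0:=x\av{G(x)}-Nx_*g(x_*)\le C/\delta .
\]
If $x=x_*$, then $e_0\le0$ because $\Delta>0$. Otherwise $\delta=N^{-2/3}$. The derivative of $\av{G(z)}$ in $\gamma$ is $\mathrm{Cov}(G(z),D(x))\le0$. Letting $z\downarrow x$, we see that it suffices to treat $\gamma=1$. In that case, log-concavity and the formula for $Z_1$ give
\[
\av{G(x)}\le\varepsilon^{-1}\log\frac{Z_1(x)}{Z_1(x-\varepsilon)}=Ng(x_*)+O(N^{2/3}),
\]
which proves the claim.

\emph{Step 2: two-sided bounds.} For $z>x_*$ and $w=w(z)$, let
\[
\tau(z)=\frac{x_*g(x_*)-zg(z)}{z-x_*}=\frac{w\omega}{1-w\omega}.
\]
Then $\tau\lesssim\delta^{-1/2}$, $(1+\tau)/s(z)\le1/(z-\lambda^+)$, and
\begin{equation}\label{H}
(z-x)\av{H(z)}=N(z-x_*)\tau(z)+z\Delta(z)+e_0 .
\end{equation}
Set $z_0=x_*+C_0/(N\sqrt\delta)$, with $C_0$ so large that $z/(z-x)\le Ns(z)/6$ for $z\ge z_0$. For such $z$, \eqref{loop1} and \eqref{H} give
\[
Ns(z)\Delta\le3N(1+\tau)+\tfrac12Ns(z)\Delta+\frac C{\delta(z-x)} .
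\]
Since $z-\lambda^+\le\delta+(z-x)$ and $Ns(z)\min(\delta,z-x)\gtrsim1$, it follows that
\begin{equation}\label{Delta}
0<\Delta(z)\lesssim\frac1{z-\lambda^+},\qquad z\Delta(z)\lesssim\frac1\delta\qquad(z\ge z_0).
\end{equation}
The function $z\av{G(z)}$ is decreasing. At $z_0$, it equals $Nx_*g(x_*)+O(1/\delta)$ by \eqref{Delta}. At $x$, it is at most $Nx_*g(x_*)+C/\delta$. Hence $e_0=O(1/\delta)$, and
\begin{align}
\av{G(z)}&=Ng(x_*)+O(1/\delta)&&(x\le z\le z_0),\label{near}\\
\av{H(z)}&=N\tau(z)+O\big(1/(\delta(z-x))\big)&&(z\ge z_0).\label{H2}
\end{align}
In particular, \eqref{near} proves the second assertion of item 3.

\emph{Step 3: the variance.} Take $\Psi=G(z)-\av{G(z)}$ in \eqref{loop}. With $G$, $H$ and $\Delta$ evaluated at $z\ge z_0$,
\[
(Ns(z)+2z\Delta)\Var G=z\,\mathrm{cum}_3G-\gamma\,\mathrm{Cov}(G,H)+\Big\langle\sum_j\frac{t_j}{(z-t_j)^3}\Big\rangle .
\]
The covariance is nonnegative. By \eqref{cum}, the first term on the right is at most $Ns(z)\Var G/6$. The last term is at most $\av H/(z-x)$. Using \eqref{H2}, we obtain
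\[
z\Var G\lesssim\frac{z\av H}{Ns(z)(z-x)}\lesssim\frac1{\delta(z-x)} .
\]
By \eqref{Delta} and $z-x\lesssim z-\lambda^+$, the same bound holds for $z\Delta^2$. Returning to \eqref{loop1}, we conclude that
\begin{equation}\label{Delta2}
\Delta(z)=\frac{1+\gamma\tau(z)}{s(z)}+O\Big(\frac1{N\delta\,s(z)(z-x)}\Big)\qquad(z\ge z_0).
\end{equation}

\emph{Step 4: integration.} The function $\av{D(z)}-Nf(z)$ has derivative $-\Delta(z)$ and equals $-\log z+o(1)$ at infinity. Since $w'=-w/s$, \eqref{Delta2} gives, for $z\ge z_0$,
\begin{equation}\label{Dz}
\av{D(z)}=Nf(z)+\log\frac{w(z)}{\sqrt c}-\gamma\log(1-w(z)\omega)+O\Big(\int_z^\infty\frac{dz'}{N\delta\,s(z')(z'-x)}\Big).
\end{equation}
Let $\nu=N\delta^{3/2}\ge1$. At $z=z_0$, the error is $O(\nu^{-1}\log(2+\nu))$. We pass from $z_0$ to $x$ by \eqref{near}, noting that $z_0-x=O(\delta/\nu)$. This gives
\[
\av{D(x)}=Nf(x_*)+N(x-x_*)g(x_*)+\log\frac\omega{\sqrt c}+\gamma v+O\Big(\frac{\log(2+\nu)}\nu\Big).
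\]
Now integrate in $\gamma$, using \eqref{derZ}. Starting from $\gamma=2$ gives the first assertion of item 3. If $\xi\to\infty$, then $\nu\to\infty$, and starting from $\gamma=1$ with \eqref{P1} gives item 1.

\emph{Step 5: item 4.} Take $\gamma=2$ and let $z\downarrow x$ in \eqref{loop1}. By \eqref{near},
\[
\av{H(x)}\le Q_x(\av{G(x)})\lesssim\delta^{-2}+N\delta^{-1/2}+N^2(x_*-x)\lesssim N^{4/3}.
\]
Since $\sum(x-t_j)^{-2}=(G(x)+H(x))/x$, both variance bounds follow from \eqref{cum}.

For $\gamma=1$, fix $\eta>0$ and let $z=x+\eta$. By \eqref{Delta} and \eqref{cum}, $G^E(z)$ has mean $Ng(z)+O(1)$ and variance $O(N)$. The difference $G^E(x)-G^E(z)$ is nonnegative, with mean at most $CN\sqrt\eta+o(N)$. Letting $\eta\to0$ proves the convergence in probability.

\subsection{The constants at the edge}

Let $\gamma=2$ and let $\xi$ converge. Let $\mathcal K$ be the Laguerre kernel of $\hR$, and put $R=(I-\mathcal K\mathbf 1_x)^{-1}\mathcal K$. Conditioned on having no point above $x$, the eigenvalues are determinantal with kernel $R$. Hence $p(x)=\det(I-\mathbf 1_x\mathcal K\mathbf 1_x)R(x,x)$, and the one-point density under $\QQ_{2,x}$ is $R(t,t)-R(x,t)^2/R(x,x)$. By \eqref{kernel}, $\varepsilon p(x)\sim F'(\xi)$. Together with \eqref{p}, this gives the formula for $Z_2$. Also by \eqref{kernel}, the density of the points $r_j=(x-t_j)/\varepsilon$ converges to $n_\xi$, uniformly on compact subsets of $[0,\infty)$.

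Fix a large $u$ and let $z=x+\varepsilon u$. With $\zeta_u(r)=\log\frac r{r+u}+\frac u{r+u}$, we have the identity
\[
D(x)=D(z)-(z-x)G(z)+\sum_j\zeta_u(r_j).
\]
The function $\zeta_u$ is integrable at zero and is $O(r^{-2})$ at infinity. For large $u'$ and $z'=x+\varepsilon u'$, \eqref{H2} gives
\[
\Big\langle\sum_{r_j>u'}r_j^{-2}\Big\rangle\lesssim\varepsilon^2\av{G(z')+H(z')}\lesssim u'^{-1/2}+o(1).
\]
Therefore $\av{\sum\zeta_u(r_j)}\to\int\zeta_un_\xi$. Next, \eqref{Dz} and \eqref{Delta2} give
\begin{align*}
\av{D(z)}&=Nf(z)-\log(\varepsilon u)+O(u^{-1/2}),\\
(z-x)\av{G(z)}&=N\varepsilon u\,g(z)-1+O(u^{-1/2}).
\end{align*}
Here we used $1-w\omega=(1-w)(1+O(u^{-1/2}))$ and $z-\lambda^+=\sqrt c(1-w)^2/w$. Finally, $N\varepsilon\,(g(\lambda^++\varepsilon t)-g(\lambda^+))\to-\sqrt t$ locally uniformly. Thus
\begin{align*}
Nf(z)-N\varepsilon u\,g(z)&=N\bar f-\tfrac23(\xi+u)^{3/2}+u\sqrt{\xi+u}+o(1)\\
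&=N\bar f+\tfrac13u^{3/2}-\tfrac12\xi\sqrt u+O(u^{-1/2})+o(1).
\end{align*}
So $d-N\bar f+\log\varepsilon$ differs from the expression in braces in \eqref{m} by $O(u^{-1/2})+o(1)$. The former does not depend on $u$, and the latter does not depend on $N$. Both therefore converge, to the same limit. This completes the proof of Lemma~\ref{lem:det}.

\section{Proof of Lemma~\ref{lem:loc}: Local Behaviour of $T_N$}\label{app:loc}

Under $H_0$, $S=\tr\hR-K$ is independent of $(X,V,\Pi)$. We may therefore restrict any of the expectations to an event defined by $S$, and divide by the probability of that event. Let $y=N(\lambda_1-x)$, and identify $\lambda_2,\dots,\lambda_K$ with the $t_j$. For $|S|\le\log N$, the identity $x_*g=c+\sqrt c\,\omega$ gives
\begin{equation}\label{XV}
\begin{aligned}
X&=\frac{y-xS/c}{1+S/K},\\
V&=D(\lambda_1)-gy-d+\frac{\omega S}{\sqrt c}-(1-\omega^2)+O\Big(N^{-1/2}+\frac{|yS|}N\Big).
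\end{aligned}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:loc}-(1)}

Write $x'=x+y/N$ and $\gamma=2+r$. By \eqref{p}, the measure $e^{r(D(\lambda_1)-gy-d)}\,\PP_0$ disintegrates as
\begin{equation}\label{disint}
\frac{p(x)M(r)}N\,e^{U_r(y)}\,dy\;\QQ_{\gamma,x'}(dt),\qquad
e^{U_r(y)}=\Big(\frac{x'}x\Big)^{N-K}e^{-y-rgy}\,\frac{Z_\gamma(x')}{Z_\gamma(x)} .
\end{equation}
The function $U_r$ is concave and vanishes at $0$. Since $g(\cdot)$ is $\frac12$-H\"older, \eqref{derZ} and Lemma~\ref{lem:det}-(3) give
\begin{equation}\label{slope}
U_r'(y)=-\kappa_0+O(N^{-1/3})\qquad(|y|\le N^{1/3}).
\end{equation}
By concavity, $U_r(y)\le-\kappa_0y+C|y|N^{-1/3}$ for all $y$. Restricting to $|S|\le1$ and using \eqref{XV} proves \eqref{dom}.

We next find the law of $S=x'+\tr\W-K$ under $\QQ_{\gamma,x'}$. Rescaling $\W$ gives, for fixed real $u$,
\[
\av{e^{-u\,\tr\W}}_{\gamma,x'}=\Big(1+\frac uN\Big)^{-(K-1)(N-1+\gamma)}\,\frac{Z_\gamma(x'(1+u/N))}{Z_\gamma(x')} .
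\]
For bounded $y$, the last ratio is $\exp(\gamma uxg+o(1))$. Hence
\begin{equation}\label{S}
\av{e^{-uS}}_{\gamma,x'}\sim e^{-u\bar s+cu^2/2},\qquad \bar s=s-r\sqrt c\,\omega ,
\end{equation}
so $S$ is asymptotically $\mathcal N(\bar s,c)$. Restrict again to $|S|\le1$, and substitute $y=X+xS/c+o(1)$ in \eqref{disint}. The factors that depend on $S$ combine into $e^{r\omega S/\sqrt c-sS/c}=e^{-\bar sS/c}$. The integral of this function over $[-1,1]$ against $\mathcal N(\bar s,c)$ is $e^{-\bar s^2/(2c)}$ times the $\mathcal N(0,c)$-measure of $[-1,1]$. The latter cancels the normalization $\PP_0(|S|\le1)$ in the limit. Since
\[
-\frac{\bar s^2}{2c}-r(1-\omega^2)=-\frac{s^2}{2c}-\frac{r^2\omega^2}2,
\]
we obtain \eqref{loc}.

\subsection{Proof of Lemma~\ref{lem:loc}-(2) and (3)}

On $|S|\le1$, Proposition~\ref{prop:L} bounds $1-\Pi$ by the conditional probability that $G^E(\lambda_1)>\theta\mathcal G/(K+1)$. The variable $\mathcal G/(N(K+1))$ is within $O(1/N)$ of $1$ in $L^2$, and $\theta-g(\cdot)$ is bounded away from zero. By Lemma~\ref{lem:det}-(3),(4), the mean of this conditional probability is $o(1)$ under $\QQ_{1,x'}$ and $O(N^{-2/3})$ under $\QQ_{2,x'}$, for admissible $x'$. The first estimate and \eqref{disint} with $r=-1$ prove item 2.

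Now let $x-\lambda^+\to0$. The second estimate gives
\[
\EE_0[1-\Pi;-v^2\le X\le N]\lesssim N^{-2/3}\,\PP_0(y\ge-v^2-C)\lesssim N^{-1/3}a .
\]
For bounded $\xi$, the last bound holds because $a\asymp N^{-1/3}$. For $\xi\to\infty$, it holds because the bound on $U_0$ makes the probability $O(a/\kappa_0)$. Finally, \eqref{dom} at the point $\lambda^++\frac12$ shows that $\PP_0(X>N)$ is exponentially small, whereas $a=e^{-o(N)}$. This proves item 3.

\subsection{Proof of Lemma~\ref{lem:loc}-(4)}

Under $\QQ_{2,x}$, define
\[
S^\circ=x+\tr\W-K,\qquad V^\circ=D(x)-d+\omega S^\circ/\sqrt c-(1-\omega^2).
\]
By \eqref{S} with $r=0$, $S^\circ$ has bounded exponential moments and mean $s+o(1)$. Hence $\EE V^\circ\to0$. Lemma~\ref{lem:det}-(3) with $r=u/\sqrt v$ shows that the Laplace transform of $(D(x)-d)/\sqrt v$ converges to $e^{u^2/2}$. This gives the variance bound and the normal limit.

By \eqref{dom}, $\PP_0(X\in I_N)=O(av^2)$, and $\PP_0(|S|>v)=O(e^{-v})$. By independence, we may insert the event $|S|\le v$ at a cost $o(a)$. Then $|y|\le Cv^2$. By \eqref{slope} and \eqref{scales}, the density of $y$ on this range is $a(1+O(v^2e^{-v}))$.

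It remains to replace the conditional law $\QQ_{2,x'}$ by $\QQ_{2,x}$. The derivative of the density of $\QQ_{2,z}$ in $z$ is that density times $2(G(z)-\av{G(z)}_{2,z})$. By Lemma~\ref{lem:det}-(4), the two laws are thus at total variation distance $O(|y|N^{-1/3})$. Couple them so that the $t_j$ coincide outside an event of this probability. When they coincide, $D(x')-D(x)$ lies between $yG(x)/N$ and $yG(x')/N$. By Chebyshev's inequality, both $G(x)/N$ and $G(x')/N$ are within $N^{-1/6}$ of $g$, except with probability $O(N^{-1/3})$. Hence, on $|S|\le v$ and outside an event of probability $O(N^{-1/4})$, \eqref{XV} becomes
\[
X=y-xS^\circ/c+O(N^{-1/7}),\qquad V=V^\circ+O(N^{-1/7}).
\]
Moreover, $|S^\circ|\le v-1$ except with probability $O(e^{-v})$. Now integrate over $y$ for fixed $(S^\circ,V^\circ)$, and translate $y$ by $xS^\circ/c$. Since $\psi_N$ is bounded and Lipschitz,
\[
\EE_0[\psi_N(X,V);X\in I_N]=a\int_{I_N}\EE\,\psi_N(y,V^\circ)\,dy+O\big(av^4e^{-v}+av^2N^{-1/7}\big).
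\]
As $v\to\infty$ and $v=O(\log N)$, the error is $o(a)$. This completes the proof of Lemma~\ref{lem:loc}.

\begin{thebibliography}{99}
\bibitem{BDMN} P. Bianchi, M. Debbah, M. Maida and J. Najim. Performance of statistical tests for single-source detection using random matrix theory. \emph{IEEE Trans. Inform. Theory}, 57, 2011. arXiv:0910.0827.
\bibitem{OMH} A. Onatski, M. J. Moreira and M. Hallin. Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.}, 41:1204--1231, 2013.
\bibitem{JO} I. M. Johnstone and A. Onatski. Testing in high-dimensional spiked models. \emph{Ann. Statist.}, 48, 2020.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33:1643--1697, 2005.
\bibitem{Baik} J. Baik. Painlev\'e formulas of the limiting distributions for nonnull complex sample covariance matrices. \emph{Duke Math. J.}, 133, 2006.
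\bibitem{BG} G. Biroli and A. Guionnet. Large deviations for the largest eigenvalues and eigenvectors of spiked Gaussian random matrices. \emph{Electron. Commun. Probab.}, 25, 2020.
\bibitem{For} P. J. Forrester. Large deviation eigenvalue density for the soft edge Laguerre and Jacobi $\beta$-ensembles. \emph{J. Phys. A}, 45, 2012.
\bibitem{BL} J. Baik and J. O. Lee. Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model. \emph{J. Stat. Phys.}, 165, 2016.
\bibitem{LP} G. Lambert and E. Paquette. Strong approximation of Gaussian $\beta$-ensemble characteristic polynomials: the edge regime and the stochastic Airy function. arXiv:2009.05003.
\bibitem{JKOP} I. M. Johnstone, Y. Klochkov, A. Onatski and D. Pavlyshyn. An edge CLT for the log determinant of Wigner ensembles. arXiv:2011.13723.
\bibitem{CL} E. Collins-Woodfin and H. G. Le. An edge CLT for the log determinant of Laguerre beta ensembles. arXiv:2209.03271.
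\bibitem{FW} P. J. Forrester and N. S. Witte. Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PV, PIII, the LUE, JUE and CUE. \emph{Comm. Pure Appl. Math.}, 55, 2002.
\bibitem{Joh98} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.}, 91, 1998.
\bibitem{LR} E. L. Lehmann and J. P. Romano. \emph{Testing Statistical Hypotheses}. Springer, third edition, 2005.
\bibitem{TW} C. A. Tracy and H. Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.}, 159, 1994.
\bibitem{Joh01} I. M. Johnstone. On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.}, 29, 2001.
\bibitem{ElK} N. El Karoui. A rate of convergence result for the largest eigenvalue of complex white Wishart matrices. \emph{Ann. Probab.}, 34:2077--2117, 2006.
\bibitem{Bor} F. Bornemann. Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628.
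\bibitem{PS} A. Perret and G. Schehr. Near-extreme eigenvalues and the first gap of Hermitian random matrices. \emph{J. Stat. Phys.}, 156, 2014.
\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34, 1973.
\end{thebibliography}

\end{document}
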